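\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tf}{\tilde f}

\title{A Short Proof of the Cancellations in Uniform Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gass, Marinucci, Peccati, Pistolato and Stecconi showed that Berry's cancellation extends to every threshold, and to non-local functionals, once a random wave is normalized in $L^2$. Their main theorem describes the second Wiener chaos of a function of a Gaussian vector that is invariant under dilations and under a group of rotations. We give a short self-contained proof: the second chaos is the linear regression of the functional on the energies of the irreducible blocks, and the functional is independent of the total energy. The proof identifies the coefficients and works for any group of orthogonal maps. We then show that their cancellation theorems for local functionals on manifolds, originally proved by a separate method, follow from the same theorem applied one point at a time.

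\smallskip
\noindent AMS subject classification (2020 MSC): 60G60, 33C55, 60D05.

\noindent Keywords: Random Waves, Wiener Chaos, Berry's Cancellation, Invariant Quadratic Forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Uniform Random Waves}

\subsection{Background and Motivations}

Gaussian random waves were proposed by Berry \cite{Ber77} as a model for eigenfunctions of chaotic systems. He later predicted \cite{Ber02} that their nodal length fluctuates much less than scaling suggests, and Wigman \cite{Wig} proved this on the sphere. The effect was traced in \cite{MPRW,MRW} to the vanishing of the projection on the second Wiener chaos; see \cite{ST25,ST26} for general manifolds. For the level volumes of a Gaussian wave, this vanishing is special to the level zero.

\smallskip

Gass, Marinucci, Peccati, Pistolato and Stecconi \cite{GMPPS} discovered that this restriction disappears for \emph{uniform} random waves, whose $L^2$ norm is exactly one. Their central result, Main Theorem~\ref{thm:I} below, is a criterion in terms of group representations. It covers even non-local quantities, such as Betti numbers of excursion sets on the sphere. Two further main theorems treat local functionals on other manifolds and the full chaos expansion of the excursion indicator.

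\smallskip

The proof of the criterion in \cite{GMPPS} represents the chaoses by symmetric tensors and attaches an auxiliary polynomial to each of them. It then combines Schur's lemma with an averaging lemma, proved by a double integration over the sphere. The other two main theorems rest on a separate expansion theory \cite[Section~4]{GMPPS}. We know of no other proofs. The present note simplifies them as follows.

\begin{itemize}
\item[--] We prove the criterion, in slightly stronger form, without tensors, Hermite polynomials or spherical integrals. The averaging lemma is replaced by the remark that independent variables are uncorrelated. The case of Schur's lemma that is needed is proved on the spot.
\item[--] We deduce the local cancellations (Main Theorem~\ref{thm:II} and Theorem~\ref{thm:grad}) from the criterion. The manifold need not have any isometries: the group we use is the stabilizer of one vector in the space of coefficients.
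\item[--] We obtain the expansion of the indicator (Main Theorem~\ref{thm:III}) from a dimension count. Together with the previous point, this makes the separate expansion theory unnecessary for these results.
\item[--] We prove the correspondence between chaoses and spherical harmonics (Theorem~\ref{thm:harm}) without the combinatorics of Wick products.
\end{itemize}

\medskip

All these statements are due to \cite{GMPPS}, up to the small changes indicated below, but no result of that paper is used in our proofs. The appeal to Schur's lemma is theirs, and Remark~\ref{r:schur} shows that its content cannot be avoided. They also use the independence of Gaussian length and direction, notably to finish their proof of Main Theorem~\ref{thm:II}. The link between irreducibility and invariant quadratic forms is classical in the theory of spherical designs; see \cite{Ban}. A related splitting of a second chaos into radial and traceless parts is used for convex cones in \cite{Kab}. Chaos expansions adapted to radial functions appear in \cite{MRT,ST25}. We do not revisit the variance asymptotics of \cite{GMPPS}, nor its integrability bounds for particular geometric functionals.

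\subsection{Plan of the paper}
Section~\ref{sec:main} fixes the setting and states the results. The three main theorems are proved in Sections~\ref{sec:I}, \ref{sec:II} and~\ref{sec:III}, and Theorem~\ref{thm:harm} in the Appendix. The proof of Main Theorem~\ref{thm:I} needs only Section~\ref{ss:chaos}.

\subsection{Notations}
Throughout, $N\ge2$, $\gamma=(\gamma^1,\dots,\gamma^N)$ is a standard Gaussian vector, and $U=\gamma/\|\gamma\|$. For a Euclidean space $V$, we write $S(V)$ for its unit sphere and $O(V)$ for its orthogonal group. Integrals over spheres and manifolds use the Riemannian volume, and $s_n=\vol(S^n)$, with $s_0=2$.

\section{Assumptions, Terminology, and Main Results}\label{sec:main}

\subsection{The model}\label{ss:model}
Let $M$ be a compact Riemannian manifold of dimension $d$. Let $Y=(Y_1,\dots,Y_N)$ be a vector of smooth functions, orthonormal in $L^2(M)$, such that $\|Y(x)\|$ is constant. The constant is then $c=\sqrt{N/\vol(M)}$. With $y(x)=Y(x)/c$, the Gaussian field and the \emph{uniform field} are
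\[
f(x)=\langle\gamma,y(x)\rangle,\qquad \tf(x)=\langle U,Y(x)\rangle=\frac{c\,f(x)}{\|\gamma\|}.
\]
Orthonormality gives
\begin{equation}\label{e:parseval}
\int_M f(x)^2\,dx=\frac{\vol(M)}{N}\,\|\gamma\|^2 .
\end{equation}

\subsection{Wiener chaos}\label{ss:chaos}
The $q$th \emph{Wiener chaos} $C_q$ consists of the polynomials in $\gamma$ of degree at most $q$ that are orthogonal to all polynomials of degree less than $q$. A square-integrable $X=E(\gamma)$ is the $L^2$ sum of its projections $X[q]$ on these spaces. The space $C_1$ consists of the linear forms in $\gamma$, and $C_2$ of the centered quadratic forms $\langle\gamma,K\gamma\rangle-\Tr K$, with $K$ a symmetric matrix.

We call $X$ \emph{$0$-homogeneous} if $E(tz)=E(z)$ for all $t>0$, and \emph{invariant} under an orthogonal map $R$ if $E(R\gamma)=E(\gamma)$ almost surely. We use two standard facts.

\begin{itemize}
\item[(F1)] \emph{If $X$ is invariant under $R$, so is each $X[q]$.} Indeed, composition with $R$ is unitary on $L^2$ and preserves the degree of polynomials, so it commutes with the projection on $C_q$.
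\item[(F2)] \emph{$\|\gamma\|$ is independent of $U$, hence of every $0$-homogeneous $X$.} This is the factorization of the Gaussian measure in polar coordinates.
\end{itemize}

\subsection{Wiener chaos and spherical harmonics}\label{ss:harm}
To a symmetric $q$-tensor $A$ on $\R^N$ associate the polynomial and the Wick polynomial
\[
p_A(z)=\sum_{i_1,\dots,i_q}A(i_1,\dots,i_q)\,z_{i_1}\cdots z_{i_q},\qquad W(A)=p_A(\gamma)[q].
\]
The map $W$ is a bijection onto $C_q$, and $\E[W(A)W(B)]=q!\,\langle A,B\rangle$ for the entrywise inner product \cite[Chapter~3]{Jan}. Call $A$ \emph{traceless} if $p_A$ is harmonic, and let $A^{\rm TL}$ be the orthogonal projection of $A$ on the traceless tensors. The space $\mathcal H_{q,N}$ of spherical harmonics of degree $q$ consists of the restrictions to $S^{N-1}$ of the $p_A$ with $A$ traceless.

\begin{theorem}[{\cite[Section~2.4]{GMPPS}}]\label{thm:harm}
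Let $X=E(\gamma)$ be square-integrable and $0$-homogeneous, and write $X[q]=W(K_q)$. For $q\ge1$, the projection of $E|_{S^{N-1}}$ on $\mathcal H_{q,N}$ is
\[
c_{q,N}\,p_{K_q^{\rm TL}},\qquad\text{where}\quad c_{q,N}=\frac{\E\|\gamma\|^{2q}}{\E\|\gamma\|^{q}}=\frac{2^{q/2}\,\Gamma(\frac N2+q)}{\Gamma(\frac{N+q}2)} .
\]
Moreover $\Tr K_2=0$, so that for $q=2$ the projection is $v\mapsto(N+2)\langle v,K_2v\rangle$.
\end{theorem}

\subsection{Main results, I: invariant functionals}
Let a group $G$ act on $\R^N$ by orthogonal maps. An invariant subspace $V\ne0$ is \emph{irreducible} if its only invariant subspaces are $0$ and $V$. Two invariant subspaces are \emph{equivalent} if some linear bijection between them commutes with $G$.

\begin{mainthm}\label{thm:I}
Suppose that $\R^N=V_1\oplus\dots\oplus V_m$ is an orthogonal sum of irreducible, pairwise inequivalent invariant subspaces. Let $N_\ell=\dim V_\ell$, and let $\Gamma_\ell$ be the projection of $\gamma$ on $V_\ell$. If $X=E(\gamma)$ is square-integrable, $0$-homogeneous and invariant under $G$, then
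\begin{equation}\label{e:main}
X[2]=\sum_{\ell=1}^m k_\ell\|\Gamma_\ell\|^2\quad\text{and}\quad\sum_{\ell=1}^m k_\ell N_\ell=0,\qquad\text{where}\quad k_\ell=\frac{\Cov(X,\|\Gamma_\ell\|^2)}{2N_\ell}.
\end{equation}
\end{mainthm}

The theorem in \cite[Section~2.6]{GMPPS} is the case of a compact group acting on each block through $SO(N_\ell)$, without the formula for $k_\ell$. We will use both reflections and this formula in Section~\ref{sec:II}.

\begin{corollary}\label{c:irr}
If in addition $m=1$, then $X[1]=X[2]=0$. In particular, let $\tf$ be the uniform field built from the spherical harmonics of a fixed positive degree on $S^d$, $d\ge2$. Then the first two chaoses of every square-integrable, rotation-invariant functional of $\tf$ vanish.
\end{corollary}

\subsection{Main results, II: local functionals}
We return to the setting of Section~\ref{ss:model}. The next two statements correspond to \cite[Sections~2.7 and~5.2]{GMPPS}.

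\begin{mainthm}\label{thm:II}
Let $F\colon\R\to\R$ be measurable, with $F(c\gamma^1/\|\gamma\|)$ square-integrable. Then $X=\int_MF(\tf(x))\,dx$ is square-integrable and $X[2]=0$.
\end{mainthm}

The field is \emph{homothetic} with frequency $\lambda>0$ if $\|\partial_uy(x)\|^2=\lambda^2\|u\|^2/d$ for all $x\in M$ and $u\in T_xM$.

\begin{theorem}\label{thm:grad}
Let the field be homothetic with frequency $\lambda$. Let $F$ be measurable, with $F(\tf(x),\|\nabla\tf(x)\|)$ square-integrable at some point $x$. Then $X=\int_MF(\tf(x),\|\nabla\tf(x)\|)\,dx$ is square-integrable, and
\[
X[1]=a\int_Mf\,dx,\qquad X[2]=b\int_M\big(\|\nabla f\|^2-\lambda^2f^2\big)\,dx,
\]
where $a,b$ depend only on $F,N,d,\lambda$ and $\vol(M)$. If $M$ has no boundary and $\Delta Y_i=-\lambda_i^2Y_i$ for all $i$, then
\[
X[2]=\frac b{c^2}\sum_{i=1}^N(\lambda_i^2-\lambda^2)(\gamma^i)^2,\qquad\lambda^2=\frac1N\sum_{i=1}^N\lambda_i^2 .
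\]
In that case $X[2]=0$ if and only if $b=0$ or all the $\lambda_i^2$ coincide.
\end{theorem}

Unlike \cite{GMPPS}, we let the constants depend on $d$ and $\lambda$, which enter the law of the integrand.

\subsection{Main results, III: the expansion of the excursion indicator}
Let $H_p$ be the probabilists' Hermite polynomials and $\varphi$ the standard normal density. Put $J_p(t)=\int_t^\infty H_p(s)\varphi(s)\,ds$, so that $J_p=H_{p-1}\varphi$ for $p\ge1$. For even $i\ge0$, let $\beta_i=\int_{S^{N-2}}w_1^i\,dw$, which equals $s_{N-3}B(\frac{i+1}2,\frac{N-2}2)$ when $N\ge3$. Fix $x\in M$, set $\gamma_x=\gamma-f(x)y(x)$, and define
\[
Z_{p,i}=\frac{H_p(f(x))}{\sqrt{p!\;i!\;s_{N-2}\,\beta_i}}\int_{S(y(x)^\perp)}H_i(\langle\gamma_x,w\rangle)\,dw,\qquad p\ge0,\quad i\text{ even}.
\]

\begin{mainthm}\label{thm:III}
Let $|u|<c$ and $\tau=u/\sqrt{c^2-u^2}$, and let $\eta$ be a standard Gaussian vector in $\R^{N-1}$. For every $q\ge0$,
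\[
\mathbf 1\{\tf(x)\ge u\}[q]=\sum_{\substack{0\le i\le q\\ i\text{ even}}}\mathfrak C_N(q,i,u)\,Z_{q-i,i},
\]
where
\begin{equation}\label{e:coef}
\mathfrak C_N(q,i,u)=\sqrt{\frac{s_{N-2}}{(q-i)!\;i!\;\beta_i}}\;\E\big[J_{q-i}(\tau\|\eta\|)\,H_i(\eta_1)\big].
\end{equation}
The sum over $q$ converges to the indicator in $L^2$, and $\sum_{q,i}\mathfrak C_N(q,i,u)^2=\mathbb P(\tf(x)\ge u)$.
\end{mainthm}

\begin{remark}
Formula \eqref{e:coef} corrects some misprints in \cite[Section~2.8]{GMPPS}. The statement there has $J_q$ in place of $J_{q-i}/\sqrt{(q-i)!}$ and $|\tau|$ in place of $\tau$, and its $J_p(t)$ is our $J_p(-t)$. As printed, the coefficients with $u=0$ and $i=0$ would be unbounded.
\end{remark}

\section{Main Result I: Proofs}\label{sec:I}

\begin{proof}[Proof of Main Theorem~\ref{thm:I}]
Write $X[2]=\langle\gamma,K\gamma\rangle-\Tr K$ with $K$ symmetric. By (F1), $K$ commutes with $G$. Each block $K_{j\ell}\colon V_\ell\to V_j$ therefore has invariant kernel and image, so it is zero or an equivalence. Hence it is zero for $j\ne\ell$. The symmetric block $K_{\ell\ell}$ has a real eigenvalue $k_\ell$, whose eigenspace is invariant and so is all of $V_\ell$. Thus
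\[
X[2]=\sum_\ell k_\ell\big(\|\Gamma_\ell\|^2-N_\ell\big).
\]
The variables $\|\Gamma_\ell\|^2-N_\ell$ lie in $C_2$, are independent, and have variance $2N_\ell$. So $\Cov(X,\|\Gamma_\ell\|^2)=2k_\ell N_\ell$. Summing over $\ell$ and using (F2),
\[
2\sum_\ell k_\ell N_\ell=\Cov(X,\|\gamma\|^2)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:irr}]
For $m=1$, \eqref{e:main} gives $k_1=0$. By (F1), $X[1]=\langle a,\gamma\rangle$ with $a$ fixed by $G$. Then $\R a$ is a proper invariant subspace, so $a=0$. For the last assertion, a functional of $\tf$ depends only on $U$, and for $d\ge2$ the group $SO(d+1)$ acts irreducibly on the spherical harmonics of each degree \cite[Chapter~9]{Far}.
\end{proof}

\begin{remark}\label{r:schur}
The first half of the main proof is Schur's lemma for symmetric matrices, and the theorem in turn implies that lemma. Indeed, let $K$ be symmetric and commute with $G$. After subtracting a scalar we may assume $\Tr K=0$. The variable $X=\langle U,KU\rangle$ satisfies the hypotheses, and $X[2]=\langle\gamma,K\gamma\rangle/(N+2)$ by Theorem~\ref{thm:harm}. So \eqref{e:main} forces $K$ to be scalar on each $V_\ell$. The same example shows that every $(k_\ell)$ with $\sum_\ell k_\ell N_\ell=0$ occurs.
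\end{remark}

\section{Main Result II: Proofs}\label{sec:II}

In both proofs, $X=\int_MX_x\,dx$, where the $X_x$ are $0$-homogeneous and have a common square-integrable law. Hence $X$ is square-integrable by Cauchy--Schwarz. Moreover $X[q]=\int_MX_x[q]\,dx$, by Fubini's theorem applied to each element of an orthonormal basis of $C_q$.

\begin{proof}[Proof of Main Theorem~\ref{thm:II}]
The variable $X_x=F(\tf(x))$ is invariant under $O(y(x)^\perp)$. This group acts trivially on $\R y(x)$, and irreducibly and non-trivially on $y(x)^\perp$. So Main Theorem~\ref{thm:I} gives
\[
X_x[2]=k_1f(x)^2+k_2\big(\|\gamma\|^2-f(x)^2\big),\qquad k_1+(N-1)k_2=0 .
\]
The $k_\ell$ are determined by the law of $(f(x),\|\gamma\|)$, so they do not depend on $x$. By \eqref{e:parseval},
\[
X[2]=\big(k_1+(N-1)k_2\big)\frac{\vol(M)}N\,\|\gamma\|^2=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
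Let $V_1=\R y(x)$, let $V_2$ be the image of the differential of $y$ at $x$, and let $V_3=(V_1+V_2)^\perp$. Since $\|y\|=1$, we have $V_1\perp V_2$. By homotheticity the differential is $\lambda/\sqrt d$ times an isometry onto $V_2$. Hence $N_2=d$ and
\[
\|\Gamma_1\|^2=f(x)^2,\qquad\|\Gamma_2\|^2=\frac d{\lambda^2}\|\nabla f(x)\|^2 .
\]
The integrand $X_x$ is thus a fixed function of $(f(x),\|\Gamma_2\|,\|\Gamma_3\|)$, a triple whose law does not depend on $x$.

In particular, $X_x$ is invariant under $O(V_2)\times O(V_3)$. This group contains $-1$ on $y(x)^\perp$, so (F1) gives $X_x[1]=af(x)$, with $a=\E[X_xf(x)]$ independent of $x$. The three blocks are irreducible, and they are inequivalent because the group acts on them with different kernels. (If $V_3=0$, omit it and put $k_3=0$.) Main Theorem~\ref{thm:I} now gives
\[
X[2]=\sum_{\ell=1}^3k_\ell D_\ell,\qquad D_\ell=\int_M\Big(\|\Gamma_\ell\|^2-\frac{N_\ell}N\|\gamma\|^2\Big)dx .
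\]
Clearly $D_1+D_2+D_3=0$. By \eqref{e:parseval}, $D_1=0$ and $D_2=d\lambda^{-2}\int_M(\|\nabla f\|^2-\lambda^2f^2)\,dx$. So $X[2]=(k_2-k_3)D_2$ has the stated form.

For eigenfunctions, Green's formula gives $\int_M\|\nabla f\|^2dx=c^{-2}\sum_i\lambda_i^2(\gamma^i)^2$. Taking expectations and using $\E\|\nabla f(x)\|^2=\lambda^2$ identifies $\lambda^2$. The remaining claims follow from \eqref{e:parseval}.
\end{proof}

\section{Main Result III: Proof}\label{sec:III}

We recall two facts from \cite[Chapter~2]{NP}. For unit vectors $w,w'$,
\begin{equation}\label{e:herm}
\E\big[H_i(\langle\gamma,w\rangle)H_j(\langle\gamma,w'\rangle)\big]=\delta_{ij}\,i!\,\langle w,w'\rangle^i .
\end{equation}
If moreover $w\perp w'$, then $H_i(\langle\gamma,w\rangle)H_j(\langle\gamma,w'\rangle)\in C_{i+j}$.

\begin{proof}[Proof of Main Theorem~\ref{thm:III}]
Let $G=O(y(x)^\perp)$. The variable $f(x)$ is independent of $\gamma_x$, which is standard Gaussian in $y(x)^\perp$. By \eqref{e:herm}, the $Z_{p,i}$ are orthonormal. They are $G$-invariant, and $Z_{p,i}\in C_{p+i}$.

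The $G$-invariant polynomials of degree at most $q$ are spanned by the monomials $f(x)^p\|\gamma_x\|^i$ with $i$ even and $p+i\le q$. There are just as many $Z_{p,i}$ with $p+i\le q$, so these form an orthonormal basis of that space. Put $X=\mathbf 1\{\tf(x)\ge u\}$. By (F1), $X[q]$ belongs to that space, and it is orthogonal to the $Z_{p,i}$ with $p+i<q$. Therefore
\[
X[q]=\sum_{i\le q,\ i\text{ even}}\E[XZ_{q-i,i}]\,Z_{q-i,i}.
\]
Since $t\mapsto t/\sqrt{1-t^2}$ is increasing on $(-1,1)$, almost surely $X=\mathbf 1\{f(x)\ge\tau\|\gamma_x\|\}$. Integrating first in $f(x)$, we find for every $w\in S(y(x)^\perp)$ that
\[
\E\big[XH_p(f(x))H_i(\langle\gamma_x,w\rangle)\big]=\E\big[J_p(\tau\|\eta\|)H_i(\eta_1)\big].
\]
Integration in $w$ gives \eqref{e:coef}. The last assertions follow from $X=\sum_qX[q]$ and Parseval's identity.
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:harm}}

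Among polynomials, $C_q$ is the eigenspace of $z\cdot\nabla-\Delta$ with eigenvalue $q$ \cite[Chapter~2]{NP}. If $A$ is traceless, then $\Delta p_A=0$, and $z\cdot\nabla p_A=qp_A$ by Euler's identity. So $p_A(\gamma)\in C_q$, that is, $p_A(\gamma)=W(A)$. Writing $p=p_{K_q^{\rm TL}}$, we get for every traceless $A$
\[
\E[Xp_A(\gamma)]=q!\,\langle K_q,A\rangle=q!\,\langle K_q^{\rm TL},A\rangle=\E[p(\gamma)p_A(\gamma)] .
\]
By homogeneity and (F2), this reads
\[
\E\|\gamma\|^q\;\E[E(U)p_A(U)]=\E\|\gamma\|^{2q}\;\E[p(U)p_A(U)].
\]
Hence $E-c_{q,N}\,p$ is orthogonal to $\mathcal H_{q,N}$ on the sphere, as claimed. The value of $c_{q,N}$ follows from $\E\|\gamma\|^r=2^{r/2}\Gamma(\frac{N+r}2)/\Gamma(\frac N2)$. Finally, $\|\gamma\|^2-N=W(\mathrm{Id})$, so $2\Tr K_2=\Cov(X,\|\gamma\|^2)=0$ by (F2). \qed

\end{document}
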